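\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mn}{\par\medskip\noindent}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\trdeg}{trdeg}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{The existence problem for integer parts\\ and for complements to valuation rings%
\footnote{2020 Mathematics Subject Classification: Primary: 12J15, 12J10;
Secondary: 03E15, 03H15, 13A18. {\it Key words:} integer part, complement to
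a valuation ring, truncation closed embedding, space of orderings, complete
analytic set.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which ordered fields have an integer part, and which valued fields
have a multiplicative complement to the valuation ring. For a field of
transcendence degree one over its residue field $k$ of characteristic~$0$, we
determine all $k$-algebra complements. We deduce that the class of countable
ordered fields with an integer part is complete analytic, so that no Borel
criterion describes it. We show that every formally real finitely generated
field of transcendence degree at least two, for instance $\Q(x,y)$, has a
dense set of orderings without integer part. All countable ordered fields
with a given countable residue field have integer parts if and only if that
residue field has infinite transcendence degree. We also show that a field
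with a complement need not admit any truncation closed embedding, and we
answer a question of Fornasiero, Kuhlmann and Kuhlmann.
\end{abstract}

\section{Introduction}
A subring $Z$ of an ordered field $K$ is an {\bf integer part} (IP) if each
interval $(a-1,a]$ of $K$ contains exactly one element of $Z$. By a theorem of
Shepherdson \cite{S}, the models of Open Induction are the IP's of real closed
fields. Mourgues and Ressayre \cite{MR} proved that every real closed field
has an IP. They embed the field in a power series field $k((G))$ with
truncation closed image. The elements with negative support then form a
$k$-algebra $A$ which is an additive complement to the valuation ring, and
$\Z\oplus A$ is an IP. We call any algebra with this property a
{\bf complement}, and one obtained from such an embedding a
{\bf truncation complement}. Section~\ref{prelim} has the precise definitions.

\mn
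Some hypothesis on the field is needed. Boughattas \cite{B} constructed
ordered fields without IP, even fields that are real closed up to a prescribed
degree. He also showed that every ordered field has an ultrapower with an IP.
Biljakovic, Kochetov and S.~Kuhlmann \cite{BKK} asked for necessary and
sufficient conditions for the existence of a complement, and whether all
complements are truncation complements. Henselian fields of residue
characteristic~$0$ have truncation closed embeddings by work of Fornasiero
\cite{F}; see also \cite{Ku} for IP's of henselian fields. Fornasiero,
F.-V.~Kuhlmann and S.~Kuhlmann \cite{FKK} characterized truncation complements
by means of towers of complements. They found a complement which does not
come from a truncation closed embedding preserving a given value group
section, and left open whether it comes from one for another section. Here
we take up the existence problem for arbitrary complements and arbitrary IP's.

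\mn
{\it All fields in this paper, including all residue fields, have
characteristic~$0$. Our valued fields need not be henselian, and sections are
assumed only where this is stated.}

\mn
Our starting point is a structure theorem. Suppose that $K$ contains its
residue field $k$ and has transcendence degree one over it. Then the
$k$-algebra complements are exactly the unions of chains
\[
x_0k[x_0]\subseteq x_1k[x_1]\subseteq x_2k[x_2]\subseteq\cdots
\]
in which the values $v(x_i)$ are negative and generate the value group
(Theorem~\ref{structure}). This solves the problem of \cite{BKK} in
transcendence degree one. For $k=\Q$ it also determines all IP's
(Corollary~\ref{ipone}).

\mn
In Section~\ref{trunc} we show that the complement of \cite{FKK} is not a
truncation complement for any section (Proposition~\ref{fkk}). The two notions
differ even at the level of fields: there is a valuation on $\Q(s,u)$, with
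sections, which admits a complement but no truncation closed embedding at all
(Theorem~\ref{notrunc}).

\mn
Section~\ref{build} gives two constructions of complements that make no use
of power series. Section~\ref{fg} gives an obstruction which applies to every
IP. Together they yield the following results.
\begin{itemize}
\item Let $k$ be a countable archimedean field. Every countable ordered field
with residue field $k$ has an IP if and only if $\trdeg k$ is infinite. If we
also prescribe a nonzero value group $G\subseteq\Q$, the only further positive
case is that $k$ is finitely generated and $G$ is cyclic
(Theorem~\ref{pairs}).
\item Let $K$ be a formally real finitely generated field. Every ordering of
$K$ admits an IP if and only if $\trdeg K\leq1$. Otherwise the non-archimedean
orderings with an IP and the orderings without one are both dense
(Theorem~\ref{dense}). In particular, $\Q(x,y)$ has orderings without IP.
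\end{itemize}

\mn
In Section~\ref{trees} we use the structure theory to show that the general
problem is as complicated as its definition allows. To each tree $T$ of
infinite height on $\N$ we attach an ordered algebraic extension of $\Q(x)$
which has an IP if and only if $T$ has an infinite branch. Hence the countable
ordered fields with an IP form a complete analytic class, and so do those with
a $\Q$-algebra complement (Theorem~\ref{analytic}). No condition on the field
that can be written as a sentence of $L_{\omega_1\omega}$ is therefore
necessary and sufficient.

\mn
We end with the limits of these results and an open question. We prove
nothing in positive characteristic, where the trace argument of
Section~\ref{one} is not available. In particular, we do not touch the
questions on maximal immediate extensions raised in \cite{FKK}. For finitely
generated fields we have no criterion that decides each single ordering. Is
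there an ordering of $\Q(x,y)$ which has an IP and whose value group is not
finitely generated?

\section{Preliminaries}\label{prelim}
\subsection{Valued and ordered fields}
For valuation theory we refer to \cite{EP}. Given a valued field $(K,v)$, we
write $\cO$ for the valuation ring, $\cM$ for its maximal ideal, $G=vK$ for
the value group and $k=Kv$ for the residue field. If $w$ is a coarsening of
$v$, we write $\cO_w$ and $Kw$. Transcendence degree and finite generation are
over $\Q$ unless another ground field is named.

An ordered field always carries its {\bf natural valuation}, whose valuation
ring is the convex hull of $\Z$. Its residue field is a subfield of
$\mathbb{R}$. A subring $Z$ is an IP if and only if
\begin{equation}\label{ip}
Z\cap\cO=\Z\qquad\text{and}\qquad Z+\cO=K.
\end{equation}

The field $k((G,f))$ consists of the series $\sum a_\gamma t^\gamma$ with
well-ordered support. They are multiplied by the rule
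$t^\alpha t^\beta=f(\alpha,\beta)t^{\alpha+\beta}$, where $f$ is a factor set
with values in $k^\times$. Suppose that $K$ contains its residue field. A
{\bf truncation closed embedding} is a value preserving $k$-embedding
$\varphi:K\to k((G,f))$ whose image contains, with each series
$\sum a_\gamma t^\gamma$, all the series $\sum_{\gamma<\delta}a_\gamma t^\gamma$.
We allow any $f$, and we do not require $\varphi$ to preserve a given value
group section.

\subsection{Complements}
\begin{definition}
Let $E$ be a subfield of $\cO$. An {\bf $E$-algebra complement} is an
$E$-subspace $A$ of $K$ such that $A\cdot A\subseteq A$ and $K=A\oplus\cO$.
A {\bf truncation complement} is the set of elements whose image under some
truncation closed embedding has negative support. Following \cite{Ku}, a
{\bf weak complement} is a subring $S$ such that $S\cap\cM=\{0\}$ and
$S+\cO=K$.
\end{definition}

If $A$ is an $E$-algebra complement, then $E\oplus A$ is a weak complement.
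If moreover $K$ is ordered, then $\Z\oplus A$ is an IP by \eqref{ip}. Every IP
is a weak complement.

\begin{lemma}\label{immediate}
If $v$ is nontrivial and $S$ is a weak complement, then $\Quot S$ has the same
value group and residue field as $K$.
\end{lemma}
\begin{proof}
If $v(a)<0$, there is $s\in S$ with $v(a-s)\geq0>v(a)$. Every element of
$K^\times$ is a quotient of two elements of negative value.
\end{proof}

Let $\Ad=\Q\otimes\widehat\Z$ be the ring of finite adeles. Recall that
$\Ad=\Q+\widehat\Z$ and $\Q\cap\widehat\Z=\Z$. The next lemma is a form of the
usual description of $\Z$-rings by their remainders; compare \cite{W}.

\begin{lemma}\label{adeles}
The IP's of an ordered field $K$ are exactly the rings
$\rho^{-1}(\widehat\Z)$, where $S$ is a weak complement with $S\cap\cO=\Q$ and
$\rho:S\to\Ad$ is a ring homomorphism. For an IP $Z$ one can take $S=\Q Z$.
\end{lemma}
\begin{proof}
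Given $S$ and $\rho$, the ring $Z=\rho^{-1}(\widehat\Z)$ satisfies
$Z\cap\Q=\Z$ and $Z+\Q=S$. This gives \eqref{ip}.

Conversely, let $Z$ be an IP and $S=\Q Z$. By \eqref{ip} we have
$S\cap\cO=\Q$, $S+\cO=K$ and $S=Z+\Q$. For $z\in Z$ and $n\geq1$, write
$z/n=z'+q$ with $z'\in Z$ and $q\in\Q$. Then $z-nz'\in Z\cap\Q=\Z$. Also
$nZ\cap\Z=n\Z$. Hence $Z/nZ=\Z/n\Z$, and we get a homomorphism
$Z\to\widehat\Z$. It extends to $\rho:S\to\Ad$. If $\rho(z+q)\in\widehat\Z$,
then $q\in\Q\cap\widehat\Z=\Z$. So $Z=\rho^{-1}(\widehat\Z)$.
\end{proof}

For a discrete valuation, one can write down a complement without lifting the
residue field.

\begin{lemma}\label{partial}
Let $w$ be a valuation on $K$ with value group $\Z$. Let $E\subseteq\cO_w$ be
a field such that $d=[Kw:E]$ is finite. Then there is $u\in\cO_w$ such that
$Kw=E(\bar u)$ and $w(P(u))=1$, where $P$ is the minimal polynomial of
$\bar u$ over $E$. For every such $u$,
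\[
A=\bigl\{\,g(u)/P(u)^n:\ n\geq1,\ g\in E[X],\ \deg g<nd\,\bigr\}
\]
is an $E$-algebra complement to $\cO_w$, and $u$ is transcendental over $E$.
\end{lemma}
\begin{proof}
Lift a primitive element of $Kw$ over $E$ to $u\in\cO_w$. Then $P'(u)$ is a
unit. If $w(P(u))>1$, adding a uniformizer to $u$ gives $w(P(u))=1$. As $w$ is
trivial on $E$ and nontrivial on $E(u)$, the element $u$ is transcendental
over $E$.

Clearly $A$ is an $E$-space closed under products. By $P$-adic expansion, its
elements are the finite sums $\sum_{n\geq1}g_n(u)/P(u)^n$ with $\deg g_n<d$.
The residue map is a bijection from $\{g(u):\deg g<d\}$ onto $Kw$. So a
nonzero element of $A$ has negative value. For the same reason, the value of
any $a\notin\cO_w$ can be raised by subtracting a term $g(u)/P(u)^n$ of this
kind. After finitely many steps we reach $\cO_w$.
\end{proof}

\section{Complements in transcendence degree one}\label{one}
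In this section $K$ has transcendence degree one over a subfield $E$, and $v$
is a nontrivial valuation of $K$ that is trivial on $E$. Thus $G$ embeds in
$\Q$. For function fields of one variable we refer to \cite{St}.

Fix a weak complement $S$ containing $E$. Call an $E$-subalgebra
$B\subseteq S$ {\bf small} if it is finitely generated and has an element of
negative value. The small subalgebras form a directed family with union $S$.
For small $B$, the field $L_B=\Quot B$ is a function field of one variable
over $E$, and $v$ induces a place $P_B$ on it. Let $\widetilde B$ be the ring
of all elements of $L_B$ with no pole outside $P_B$.

\begin{lemma}\label{oneplace}
If $B$ is small, then $B\subseteq\widetilde B$. If $B\subseteq C$ are small,
then $P_C$ is the only place of $L_C$ above $P_B$.
\end{lemma}
\begin{proof}
Suppose that some element of $B$ has a pole at $Q\neq P_B$. By Riemann's
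inequality there is $h\in L_B^\times$ which vanishes at $P_B$ and has no pole
outside $Q$. Every valuation ring of $L_B$ containing $B$ contains $h$, so $h$
is integral over $B$. Hence $cB[h]\subseteq B$ for some nonzero $c\in B$. For
large $n$ the element $ch^n$ lies in $S\cap\cM=\{0\}$, a contradiction.

For the second assertion, take $b\in B$ with $v(b)<0$. Every place of $L_C$
above $P_B$ is a pole of $b$, and $b\in C\subseteq\widetilde C$.
\end{proof}

\begin{lemma}\label{genus}
If $B$ is small, then $L_B=\widetilde B+(L_B\cap\cO)$.
\end{lemma}
\begin{proof}
Let $a\in L_B$. Write $a=c+o$ with $c\in S$ and $o\in\cO$, and put $C=B[c]$.
Then $o\in L_C$. By Lemma~\ref{oneplace}, $o$ is integral over the valuation
ring of $P_B$, and $c$ is integral over the valuation ring of every other
place of $L_B$. Let $\mathrm{Tr}$ be the trace from $L_C$ to $L_B$ and let
$d=[L_C:L_B]$. Then $a=\mathrm{Tr}(c)/d+\mathrm{Tr}(o)/d$ is the required
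decomposition.
\end{proof}

By the Riemann--Roch theorem, this says that every $L_B$ has genus zero.

\begin{definition}
Suppose that $E=k$ is the residue field. A {\bf polynomial chain} in $K$ is a
sequence $(x_i)_{i\in\N}$ such that $v(x_i)<0$ and $x_i\in k[x_{i+1}]$ for all
$i$, and the values $v(x_i)$ generate $G$. It is {\bf pointed} if
$x_i\in x_{i+1}k[x_{i+1}]$ for all $i$.
\end{definition}

\begin{thm}\label{structure}
Let $K$ be a valued field which contains its residue field $k$ and has
transcendence degree one over $k$.
\begin{enumerate}
\item The weak complements containing $k$ are exactly the rings
$\bigcup_ik[x_i]$, where $(x_i)$ is a polynomial chain.
\item The $k$-algebra complements are exactly the sets $\bigcup_ix_ik[x_i]$,
where $(x_i)$ is a pointed polynomial chain.
\end{enumerate}
\end{thm}
\begin{proof}
Note that $k$ is relatively algebraically closed in $K$. A weak complement
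$S\supseteq k$ satisfies $S\cap\cO=k$. Consequently no such weak complement is
properly contained in another.

\smallskip\noindent
1. Let $(x_i)$ be a polynomial chain, $S=\bigcup k[x_i]$ and
$L=\bigcup k(x_i)$. On $k(x_i)$ the valuation $v$ is the place at infinity. So
$S\cap\cO=k$ and $L\subseteq S+\cO$. The extension $K|L$ is algebraic and
immediate. As the residue characteristic is $0$, the field $K$ lies in the
henselization of $L$. As $G$ has rank one, $L$ is dense in its henselization.
Hence $K=L+\cO=S+\cO$.

Conversely, let $S\supseteq k$ be a weak complement and let $B$ be small.
Apply Lemma~\ref{genus} to an element with a simple pole at $P_B$. We obtain
$x\in L_B$ whose pole divisor is $P_B$. This place has degree one, so
$L_B=k(x)$ and $\widetilde B=k[x]$. We claim that $x\in S$. Write $x=c+o$ with
$c\in S$ and $o\in\cO$, and put $C=B[c]$. By Lemma~\ref{oneplace}, both $x$
and $c$ lie in $\widetilde C$. So $o$ has no pole in $L_C$, which gives
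$o\in k$ and proves the claim.

By Lemma~\ref{immediate} we can choose small subalgebras
$B_0\subseteq B_1\subseteq\cdots$ with $G=\bigcup vL_{B_i}$. Write
$\widetilde B_i=k[x_i]$ as above. Lemma~\ref{oneplace} gives
$\widetilde B_i\subseteq\widetilde B_{i+1}$, so $(x_i)$ is a polynomial chain.
The weak complement $\bigcup k[x_i]$ is contained in $S$, and therefore equals
$S$.

\smallskip\noindent
2. For a pointed chain we have $\bigcup k[x_i]=k\oplus\bigcup x_ik[x_i]$. By
part~1, the second summand is a complement. Conversely, let $A$ be a
$k$-algebra complement, and write $k\oplus A=\bigcup k[x_i]$ by part~1. After
subtracting constants we may assume that $x_i\in A$. Then
$A\cap k[x_i]=x_ik[x_i]$. So the chain is pointed and $A=\bigcup x_ik[x_i]$.
\end{proof}

Together with Lemma~\ref{adeles}, this gives:

\begin{corollary}\label{ipone}
Let $K$ be an ordered field of transcendence degree one with residue field
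$\Q$. Its IP's are exactly the rings
\[
\bigl\{\,g(x_i):\ i\in\N,\ g\in\Q[X],\ g(a_i)\in\widehat\Z\,\bigr\}.
\]
Here $(x_i)$ is a polynomial chain in $K$, say $x_i=P_i(x_{i+1})$ with
$P_i\in\Q[X]$, and the $a_i$ are finite adeles with $a_i=P_i(a_{i+1})$.
\end{corollary}

\section{Complements that do not come from truncation}\label{trunc}
\begin{lemma}\label{lift}
Let $\varphi:K\to k((G,f))$ be a truncation closed embedding.
\begin{enumerate}
\item $\varphi(K)$ contains $t^\gamma$ for every $\gamma\in G$.
\item For every coarsening $w$ of $v$, the field $Kw$ embeds in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Supports are well-ordered. So $\varphi(K)$ is closed under restriction of a
series to any initial segment of $G$. Taking leading terms proves part~1.

Let $\Delta$ be the convex subgroup belonging to $w$, and let $a\in\cO_w$. No
element of the support of $\varphi(a)$ lies below $\Delta$. Hence the
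restriction of $\varphi(a)$ to $\Delta$ lies in $\varphi(K)$. It has the same
$w$-residue as $\varphi(a)$. So the residue map of $w$ carries the subfield
$\varphi^{-1}\bigl(k((\Delta,f))\bigr)$ onto $Kw$.
\end{proof}

We first settle the question left open in \cite[Section 4]{FKK}. The example
there is obtained from a Laurent series field $k_0((t))$, equipped with its
valuation, its canonical sections and the complement $t^{-1}k_0[t^{-1}]$, by
passing to an $\omega$-saturated elementary extension.

\begin{proposition}\label{fkk}
Let $(K,A)$ be an elementary extension of this structure with value group
$G\neq\Z$. Then $A$ is not a truncation complement.
\end{proposition}
\begin{proof}
Put $x=t^{-1}$, and for $\gamma\geq0$ put $a_\gamma=x(t^{-\gamma}-1)/(x-1)$.
By transfer, $a_\gamma\in A$. Fix $\gamma>\Z$. For every integer $n\geq1$,
\[
a_\gamma=x+x^2+\dots+x^n+x^na_{\gamma-n}.
\]
Suppose that $A$ is the truncation complement of an embedding $\varphi$. The
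series $\varphi(x)$ has value $-1$ and negative support, so its support is
$\{-1\}$. Hence the support of $\varphi(x^na_{\gamma-n})$ lies below $-n$. It
follows that the support of $\varphi(a_\gamma)$ contains all negative
integers. It is then not well-ordered, a contradiction.
\end{proof}

Theorem~\ref{structure} gives examples in the smallest non-archimedean real
closed field.

\begin{example}
Let $K$ be the real closure of $\Q(x_0)$, with $x_0$ positive infinite. Its
residue field $k$ is the field of real algebraic numbers. Let $x_{i+1}$ be the
positive root of $X^{i+2}+X=x_i$. This is a pointed polynomial chain, so
$A=\bigcup x_ik[x_i]$ is a $k$-algebra complement.

The order of a nonzero $a\in A$ at $x_i=0$ is a positive integer that does not
depend on $i$. So $a$ can be a constant times the $N$-th power of an element
of $A$ for only finitely many $N$. By Lemma~\ref{lift}, a truncation
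complement of $K$ contains the preimage of $t^\gamma$ for $\gamma<0$, and this
element has such a representation for every $N$. Hence $A$ is not a
truncation complement.
\end{example}

These two fields are henselian, so they have other complements that do come
from truncation. In general even this fails.

\begin{thm}\label{notrunc}
There is an ordering of $K=\Q(s,u)$ with residue field $\Q$, a value group
section $t$ which is a homomorphism, and a $\Q$-algebra complement containing
$t^\gamma$ for all $\gamma<0$, such that $K$ has no truncation closed
embedding.
\end{thm}
\begin{proof}
Put $y=u^2-s^3-1$, and let $w$ be the $y$-adic valuation of $\Q(s)(u)$. Its
residue field is the function field of the elliptic curve $u^2=s^3+1$. Let $v$
be the composition of $w$ with the place at the point $(s,u)=(0,1)$, where $s$
is a uniformizer. Then $v$ has residue field $\Q$ and value group $\Z^2$,
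ordered lexicographically. By the Baer--Krull theorem, $v$ is the natural
valuation of an ordering. Put $t^{(a,b)}=y^as^b$.

By Lemma~\ref{partial}, the set
$A'=\{g/y^n:n\geq1,\ g\in\Q(s)[u],\ \deg_ug<2n\}$ is a $\Q(s)$-algebra
complement to $\cO_w$. Also $\cO_w=s^{-1}\Q[s^{-1}]\oplus\cO$. So
$A'\oplus s^{-1}\Q[s^{-1}]$ is a $\Q$-algebra complement to $\cO$, and it
contains all $t^\gamma$ with $\gamma<0$.

By Lemma~\ref{lift}, a truncation closed embedding would give an embedding of
the genus one field $Kw$ in $\Q(s,u)$. This contradicts L\"uroth's theorem.
\end{proof}

\section{Building complements}\label{build}
\subsection{Discrete value groups}
\begin{proposition}\label{discrete}
Let $(K,v)$ have value group $\Z^n$, ordered lexicographically. Suppose that
$Kw$ is finitely generated for every nontrivial coarsening $w$ of $v$,
including $v$ itself. Then $K$ has a $\Q$-algebra complement which is
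contained in a purely transcendental extension of $\Q$ inside $K$.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=0$ take $A=\{0\}$. Otherwise let $w$ be the
coarsening of rank one. By induction, $Kw$ with the induced valuation has a
$\Q$-algebra complement inside a purely transcendental subfield. Extend an
independent generating set of that subfield to a transcendence basis of $Kw$,
and lift this basis to $\cO_w$. The lifts generate a purely transcendental
field $E\subseteq\cO_w$ with $[Kw:E]$ finite.

The complement in $Kw$ has a copy $A_1\subseteq E$, and $\cO_w=A_1\oplus\cO$.
Lemma~\ref{partial} gives an $E$-algebra complement $A_2\subseteq E(u)$ to
$\cO_w$, with $u$ transcendental over $E$. Take $A=A_1\oplus A_2$.
\end{proof}

\subsection{Generic extension}
The next construction adapts Wilkie's method \cite{W} of adjoining integer
parts to a discretely ordered ring one at a time. Our hypotheses allow it to
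be carried out inside $K$.

\begin{proposition}\label{generic}
A nontrivially valued field $K$ has a $\Q$-algebra complement in each of the
following cases:
\begin{enumerate}
\item[a)] $\trdeg k\geq|K|$;
\item[b)] $K$ is countable and $G$ has no least nonzero convex subgroup.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\kappa=|K|$. Suppose that $S\subseteq K$ is a polynomial ring over $\Q$
in fewer than $\kappa$ variables, that $S\cap\cO=\Q$, and that
$a\notin S+\cO$. Put $F=\Quot S[a]$.

In case a), choose $\eta\in\cO$ whose residue is transcendental over $Fv$. In
case b), the group $vF$ has finite rank. Choose $\eta$ with $v(\eta)>0$ such
that all multiples of $v(\eta)$ lie below all positive elements of $vF$. In
both cases, for $c_j\in F$,
\begin{equation}\label{gauss}
\textstyle\sum_jc_j\eta^j\in\cO\quad\Longrightarrow\quad c_j\in\cO\text{ for all }j.
\end{equation}

Put $b=a+\eta$. Let $g=\sum_{j\leq d}s_jX^j\in S[X]$ have degree $d\geq1$, and
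suppose that $g(b)\in\cO$. Expand $g(a+\eta)$ in powers of $\eta$. By
\eqref{gauss}, the coefficients $s_d$ and $ds_da+s_{d-1}$ lie in $\cO$. So
$s_d\in\Q^\times$, and then $a\in S+\cO$, a contradiction. Hence $b$ is
transcendental over $S$, and $S[b]\cap\cO=\Q$, and $a\in S[b]+\cO$.

Now enumerate $K$ in type $\kappa$. Start with $S=\Q$, apply this step to each
element not yet in $S+\cO$, and take unions at limit stages. The result is a
polynomial ring $S$ with $S\cap\cO=\Q$ and $S+\cO=K$. The ideal generated by
its variables is a $\Q$-algebra complement.
\end{proof}

\section{Finitely generated fields without integer part}\label{fg}
An IP contains no nonzero infinitesimal. If the generators of a field are very
well approximated by algebraic series, in the manner of Liouville numbers,
this bounds the transcendence degree of any IP. We obtain such generators
from Baire's theorem.

Fix a countable field $k\subseteq\mathbb{R}$ with a finite transcendence basis
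$\pi=(\pi_1,\dots,\pi_m)$, and a group $G$ with $\Z\subseteq G\subseteq\Q$.
Let $\mathbb{L}\subseteq k((G))$ be the completion of $k(t^\gamma:\gamma\in G)$,
ordered by the sign of the leading coefficient. Its natural valuation is the
$t$-adic one.

\begin{proposition}\label{liouville}
Let $n\geq2$. Let $B\subseteq k[[X_1,\dots,X_n]]$ be a finitely generated ring
which contains $\pi$ and $X_1,\dots,X_n$, and whose elements are algebraic over
$\Q(\pi,X_1,\dots,X_n)$. Then $K=\Quot B$ has an ordering with the following
properties.
\begin{enumerate}
\item Every element of $B$ with positive constant term is positive.
\item The residue field is $k$ and the value group is $G$.
\item If $K$ has an IP, then $k$ is finitely generated and $G$ is cyclic.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y$ be the set of tuples $y=(y_2,\dots,y_n)$ of infinitesimals of
$\mathbb{L}$. It is a complete metric space. The set $D$ of tuples whose
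entries have finite support is dense in $Y$, and these entries are algebraic
over $\Q(\pi,t)$. Substituting $(t,y)$ for $X$ gives a homomorphism
$g\mapsto g(t,y)$ from $B$ to $\mathbb{L}$, and $g(t,y)$ is continuous in $y$.
We describe three countable families of conditions on $y$. Each condition
holds on a dense open set.

\smallskip\noindent
(i) {\it For a given nonzero $g\in B$, we have $g(t,y)\neq0$.}

There is a relation $\sum_ja_jg^j=0$ with $a_j\in\Q[\pi,X]$ and $a_0\neq0$.
The set $U_g=\{y:a_0(t,y)\neq0\}$ is dense and open, and $g(t,y)\neq0$ on it.
For $y\in U_g\cap D$, the same relation shows that $g(t,y)$ is algebraic over
$\Q(\pi,t)$.

\smallskip\noindent
(ii) {\it For given $\alpha\in k^\times$ and $\gamma\in G$, some element of
$\Q(\pi,t)[y_2]$ has leading term $\alpha t^\gamma$.}

The condition is open. Let $y\in D$, and let $P$ be the minimal polynomial of
$y_2$ over $\Q(\pi,t)$. For $\beta\in k^\times$ and large $\delta\in G$, the
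leading term of $P(y_2+\beta t^\delta)$ is that of $P'(y_2)\beta t^\delta$. We
can choose $\beta$ and an arbitrarily large $\delta$ so that this term is
$\alpha t^{\gamma+N}$ with $N\in\Z$. Division by $t^N$ shows that the
condition holds arbitrarily close to $y$.

\smallskip\noindent
(iii) {\it For given $f_1,\dots,f_{m+2}\in K$, the values $f_i(t,y)$ are
defined, and some nonzero polynomial over $\Z$ takes a value in $\cM$ at this
tuple.}

Write each $f_i$ as a quotient of elements of $B$. Let $U$ be the intersection
of the sets $U_g$, where $g$ runs over the denominators and the nonzero
numerators. The condition is open on $U$. For $y\in U\cap D$, the $m+2$ values
$f_i(t,y)$ are algebraic over $\Q(\pi,t)$, which has transcendence degree
$m+1$. So they are algebraically dependent, and the condition holds.

\smallskip
By Baire's theorem, some $y$ satisfies all these conditions. By (i),
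substitution embeds $K$ in $\mathbb{L}$. The induced ordering has property~1,
and (ii) gives property~2.

Suppose that $Z$ is an IP of $K$, and put $L=\Quot Z$. Since
$Z\cap\cM=\{0\}$, condition (iii) shows that any $m+2$ elements of $Z$ are
algebraically dependent. So $\trdeg L\leq m+1$. By Lemma~\ref{immediate},
$Lv=k$ and $vL=G$. Choose $m$ elements of $L$ with residues
$\pi_1,\dots,\pi_m$, and one element of $L^\times$ of nonzero value. They
generate a field $L_0$ of transcendence degree $m+1$, with residue field
$\Q(\pi)$ and cyclic value group. The field $L$ is finitely generated, being a
subfield of $K$. So $L|L_0$ is finite. Hence $[k:\Q(\pi)]$ and $(G:vL_0)$ are
finite, which proves property~3.
\end{proof}

\begin{thm}\label{pairs}
Let $k$ be a countable subfield of $\mathbb{R}$.
\begin{enumerate}
\item Every countable ordered field with residue field $k$ has an IP if and
only if $\trdeg k$ is infinite.
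\item Let $G$ be a nonzero subgroup of $\Q$. Every countable ordered field
with residue field $k$ and value group $G$ has an IP if and only if $\trdeg k$
is infinite, or $k$ is finitely generated and $G$ is cyclic.
\end{enumerate}
In all negative cases, a counterexample is given by an ordering of the
rational function field over $\Q$ in $\trdeg k+2$ variables.
\end{thm}
\begin{proof}
An archimedean field has the IP $\Z$. A $\Q$-algebra complement $A$ gives the
IP $\Z\oplus A$. So the positive assertions follow from
Proposition~\ref{generic} and from Proposition~\ref{discrete} with $n=1$.

For the negative assertion in part~2, rescale $G$ so that $1\in G$. Then apply
Proposition~\ref{liouville} to $B=\Z[\pi,X_1,X_2]$. The case $G=\Q$ gives the
negative assertion in part~1.
\end{proof}

The space of orderings of a field carries the Harrison topology. A basic open
set consists of the orderings in which finitely many given elements are
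positive.

\begin{thm}\label{dense}
Let $K$ be a formally real finitely generated field of transcendence degree
$n$. If $n\leq1$, every ordering of $K$ admits an IP. If $n\geq2$, every
nonempty open set of orderings contains a non-archimedean ordering with an IP
and an ordering without IP.
\end{thm}
\begin{proof}
Let $n\leq1$. An ordering is then archimedean, or it has value group $\Z$ and
a number field as residue field. In the second case
Proposition~\ref{discrete} applies.

Let $n\geq2$, and let $g_1,\dots,g_r$ be positive in some ordering. Write
$K=\Q(x_1,\dots,x_n,z)$, where $z$ has minimal polynomial $F(x,T)$ over
$\Q(x)$. Write the $g_i$ as polynomials in $z$ over $\Q(x)$. By the
Artin--Lang theorem there is a real point $(a,c)$ at which all these
coefficients are defined, and at which $F=0$, $\partial F/\partial T\neq0$ and
all $g_i>0$. By the implicit function theorem we may take $a\in\Q^n$. Then
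$k=\Q(c)$ is a real number field.

Put $X_i=x_i-a_i$. Hensel's Lemma gives a root of $F$ in $k[[X]]$ with
constant term $c$. This identifies $B=\Z[X_1,\dots,X_n,z,g_1,\dots,g_r]$ with
a subring of $k[[X]]$ in which the $g_i$ have positive constant terms.
Proposition~\ref{liouville}, with $G=\Q$, gives an ordering without IP in
which all $g_i$ are positive.

On the other hand, order $K$ as a subfield of $k((X_1))\cdots((X_n))$, using
the sign of the leading coefficient. Again all $g_i$ are positive. The value
group is $\Z^n$, ordered lexicographically. As $K$ is finite over $\Q(X)$, the
residue field of each nontrivial coarsening is finite over some
$\Q(X_1,\dots,X_j)$. By Proposition~\ref{discrete}, this ordering admits an IP.
\end{proof}

\section{The complexity of the existence problem}\label{trees}
\subsection{The field of a tree}
A {\bf tree} is a nonempty subset of $\N^{<\N}$ closed under initial segments.
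Its {\bf height} is the supremum of the lengths $|\sigma|$ of its elements.
A {\bf leaf} is a maximal element.

To each nonempty $\tau\in\N^{<\N}$ we attach a positive integer $c_\tau$.
Writing $\sigma$ for the parent of $\tau$, we put
\[
P_\tau=X^3-3c_\tau^2X,\qquad Q_\emptyset=X,\qquad Q_\tau=Q_\sigma\circ P_\tau.
\]
The critical points of $P_\tau$ are $\pm c_\tau$. We choose the $c_\tau$ so
that
\begin{equation}\label{distinct}
\text{the numbers }Q_\tau(c_\tau)\text{ and }Q_\tau(-c_\tau),\text{ for }
\tau\neq\emptyset,\text{ are pairwise distinct.}
\end{equation}
This can be done recursively, along an enumeration in which parents precede
their children. Indeed, $Q_\tau(\pm c_\tau)=Q_\sigma(\mp2c_\tau^3)$, and
$Q_\sigma$ is a monic odd polynomial. So any large enough $c_\tau$ will do. By
the chain rule, the critical values of $Q_\rho$ are the numbers
$Q_\tau(\pm c_\tau)$ with $\tau$ a nonempty initial segment of $\rho$.

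Put $x=x_\emptyset=t^{-1}$. By Hensel's Lemma and recursion on $|\tau|$, there
are
\[
x_\tau\in\Q\bigl(\bigl(t^{1/3^{|\tau|}}\bigr)\bigr)
\quad\text{with leading term }t^{-1/3^{|\tau|}}\text{ and }P_\tau(x_\tau)=x_\sigma.
\]
For a tree $T$, let $K_T=\Q(x_\sigma:\sigma\in T)$, ordered by the sign of the
leading coefficient. This is an algebraic extension of $\Q(x)$ with residue
field $\Q$. Its value group is $3^{-h}\Z$ if $T$ has finite height $h$, and
$\Z[1/3]$ otherwise.

Fix an algebraic closure $\Omega$ of $\Q(x)$ containing all $x_\tau$. Let
$\Sigma_\tau\subseteq\Omega$ be the set of roots of $Q_\tau(X)-x$. For each
$\xi\in\Sigma_\sigma$, the three roots of $P_\tau(X)-\xi$ form a {\bf block}
of $\Sigma_\tau$.

\begin{lemma}\label{monodromy}
Let $\tau\neq\emptyset$ be a leaf of a finite tree $T$. Every permutation of a
block of $\Sigma_\tau$ is induced by an automorphism of $\Omega$ over $\Q(x)$
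which fixes pointwise the other blocks of $\Sigma_\tau$ and all $\Sigma_\rho$
with $\rho\in T\setminus\{\tau\}$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the parent of $\tau$, and put $b=Q_\tau(c_\tau)$. Since $\tau$
is a leaf, \eqref{distinct} shows that $b$ is not a critical value of $Q_\rho$
for any $\rho\in T\setminus\{\tau\}$. This applies in particular to
$Q_\sigma$. Also $Q_\tau(-c_\tau)\neq b$. So $c_\tau$ is the only multiple
root of $Q_\tau-b$, and it is a double root.

Let $H$ be the Galois group over $\overline\Q(x)$ of the field generated by
the $\Sigma_\rho$ with $\rho\in T$. Take a generator of an inertia group above
$x=b$. Its cycle lengths on $\Sigma_\rho$ are the multiplicities of the roots
of $Q_\rho-b$. So it acts trivially on $\Sigma_\rho$ for $\rho\neq\tau$, and
as a transposition on $\Sigma_\tau$. As it fixes $\Sigma_\sigma$ pointwise,
the two transposed roots lie in one block.

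The polynomial $Q_\tau(X)-x$ is irreducible over $\overline\Q(x)$, so $H$ is
transitive on $\Sigma_\tau$. Therefore every element of $\Sigma_\tau$ is moved
by a conjugate of our transposition. Each block has three elements, so it
carries at least two distinct such transpositions. They generate its
symmetric group.
\end{proof}

\begin{lemma}\label{subfields}
Let $T$ be a finite tree. Then $[K_T:\Q(x)]=3^{|T|-1}$, and every field
between $\Q(x)$ and $K_T$ is $K_{T'}$ for a subtree $T'\subseteq T$.
\end{lemma}
\begin{proof}
We use induction on $|T|$; the case $|T|=1$ is trivial. By
Lemma~\ref{monodromy}, $[K_T:K_{T\setminus\{\tau\}}]=3$ for every leaf $\tau$.
This gives the degree formula.

Let $M$ be an intermediate field. If $M\subseteq K_{T\setminus\{\tau\}}$ for
some leaf $\tau$, we use the induction hypothesis. Otherwise
$M\cdot K_{T\setminus\{\tau\}}=K_T$ for every leaf $\tau$. We show that then
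$x_\tau\in M$ for every leaf, which gives $M=K_T$.

Suppose that an automorphism $g$ of $\Omega$ over $M$ moves $x_\tau$. The
block of $gx_\tau$ has an element $\xi$ different from both $x_\tau$ and
$gx_\tau$. Let $h$ be the automorphism given by Lemma~\ref{monodromy} for the
transposition of $gx_\tau$ and $\xi$. It fixes $K_T$ pointwise, and hence also
$M=gM$. It fixes $gK_{T\setminus\{\tau\}}$ pointwise as well. These last two
fields generate $gK_T$. So $h$ fixes $gx_\tau$, a contradiction.
\end{proof}

\subsection{Integer parts and infinite branches}
\begin{proposition}\label{branch}
For a tree $T$ of infinite height, the following are equivalent:
\begin{enumerate}
\item $T$ has an infinite branch;
\item $K_T$ has a $\Q$-algebra complement;
\item $K_T$ has an IP.
\end{enumerate}
\end{proposition}
\begin{proof}
The elements $x_\sigma$ along an infinite branch form a pointed polynomial
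chain. So 1 implies 2 by Theorem~\ref{structure}. We already know that 2
implies 3.

Let $Z$ be an IP of $K_T$. By Lemma~\ref{adeles}, $S=\Q Z$ is a weak
complement, so Section~\ref{one} applies with $E=\Q$. Fix $u\in S$ with
$v(u)<0$. Write $S$ as the union of an increasing sequence of small
subalgebras containing $u$, and let $L_0\subseteq L_1\subseteq\cdots$ be their
quotient fields. By Lemma~\ref{oneplace}, $u$ has a single pole in $L_i$, and
this pole has degree one. Hence
\[
[L_i:\Q(u)]=(vL_i:\Z\,v(u)).
\]

By Lemma~\ref{subfields}, $L_i(x)=K_{T_i}$ for a finite subtree
$T_i\subseteq T$. Since $K_{T_i\cup T_{i+1}}=K_{T_{i+1}}$, the degree formula
gives $T_i\subseteq T_{i+1}$. Let $h_i$ be the height of $T_i$. Then
$vL_i\subseteq3^{-h_i}\Z$. By Lemma~\ref{immediate} the groups $vL_i$ exhaust
$\Z[1/3]$, so $h_i\to\infty$. With $d=[\Q(x,u):\Q(x)]$, we obtain
\[
3^{|T_i|-1}=[L_i(x):\Q(x)]\leq d\,[L_i:\Q(u)]\leq d\,|v(u)|\,3^{h_i}.
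\]
So there is a constant $C$ with $|T_i|\leq h_i+C$ for all $i$. Each of the
levels $0,\dots,h_i$ of $T_i$ is nonempty. Hence no level of $T_i$ has more
than $C$ elements. The tree $\bigcup_iT_i\subseteq T$ is therefore infinite
and has finite levels. By K\"onig's Lemma it has an infinite branch.
\end{proof}

We regard ordered fields with underlying set $\N$ as points of a standard
Borel space in the usual way; see \cite{Ke}.

\begin{thm}\label{analytic}
The set of countable ordered fields that have an IP is complete analytic under
Borel reductions. So is the set of countable ordered fields whose natural
valuation ring has a $\Q$-algebra complement. Both assertions hold already for
fields of transcendence degree one with residue field $\Q$ and value group
$\Z[1/3]$.
\end{thm}
\begin{proof}
Each property asserts the existence of a subset of the field satisfying a
Borel condition. So both sets are analytic.

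The set of trees with an infinite branch is complete analytic
\cite[27.1]{Ke}. Given a tree $T$, let $T^+$ consist of the empty sequence,
the sequences $0^\frown\sigma$ with $\sigma\in T$, and the sequences
$(n,0,\dots,0)$ of length at most $n$, for $n\geq1$. Then $T^+$ has infinite
height, and it has an infinite branch if and only if $T$ has one.

All the fields $K_{T^+}$ lie in the one countable ordered field
$K_{\N^{<\N}}$. For each element of that field, membership in $K_{T^+}$ is an
open condition on $T$. Listing $K_{T^+}$ in the order given by a fixed
enumeration of $K_{\N^{<\N}}$ thus defines a Borel map from trees to ordered
fields on $\N$. By Proposition~\ref{branch}, this map is a reduction to both
sets.
\end{proof}

A complete analytic set is not Borel, while the countable models of a sentence
of $L_{\omega_1\omega}$ form a Borel set. We conclude:

\begin{corollary}
No sentence of $L_{\omega_1\omega}$ in the language of ordered fields
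characterizes the countable ordered fields that have an integer part. The same
holds for those that have a $\Q$-algebra complement.
\end{corollary}

\end{document}
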